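\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\A}{\mathcal C}
\newcommand{\K}{\mathscr K}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Strong solutions by scalar It\^o calculus]
{Scalar It\^o calculus and strong solutions of equations of Zakai type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Stochastic evolution equations, Zakai equation, UMD spaces,
Acquistapace--Terreni conditions, Wong--Zakai approximation}

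\subjclass[2020]{Primary: 60H15; Secondary: 35R60, 47D06}

\begin{abstract}
Brze\'zniak, van Neerven, Veraar and Weis proved existence, uniqueness and
regularity of strong solutions for a class of linear stochastic evolution
equations in UMD spaces which contains the Zakai equation in $L^p$. We give a
shorter proof under the same hypotheses. The real-valued product rule takes
the place of their It\^o formula in UMD spaces, and adaptedness is obtained by
solving the associated deterministic problem for a compact set of driving
paths at once.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with strong solutions of the equation
\begin{equation}\label{eq:SE}
\begin{aligned}
dU(t)&=A(t)U(t)\,dt+\sum_{n=1}^N B_nU(t)\,dW_n(t),\qquad t\in[0,T],\\
U(0)&=u_0,
\end{aligned}
\end{equation}
in a Banach space $E$, where the $B_n$ generate commuting $C_0$-groups $G_n$.
The model case is the Zakai equation of filtering theory. There
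$E=L^p(\R^d)$, the $A(t)$ are second order elliptic operators, and the $B_n$
are of first order.

For Hilbert spaces, Da Prato, Iannelli and Tubaro \cite{DPIT} treated the
autonomous problem through the substitution
\[
U=G(W)V,\qquad G(a)=G_1(a_1)\cdots G_N(a_N),
\]
which turns \eqref{eq:SE} into a parabolic problem without stochastic
integrals. This is a linear form of the transformation of Doss \cite{Doss}
and Sussmann \cite{Sus}. Acquistapace and Terreni \cite{ATito} allowed $A$ to
depend on time, and Brze\'zniak, Capi\'nski and Flandoli \cite{BCF} worked in
a Gelfand triple. By other methods, results in $L^p$ with $p\ge2$ were
obtained by Brze\'zniak \cite{Brz} and Krylov \cite{Kry}.

Brze\'zniak, van Neerven, Veraar and Weis \cite{BNVW} carried the substitution
over to UMD spaces, and so to all $p\in(1,\infty)$. They first prove an It\^o
formula for UMD-valued processes. This requires a trace for
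$\gamma$-radonifying operators and an approximation of the integrand in two
norms simultaneously. The bilinear case of the formula on $E\times E^*$,
together with the adjoint groups and a density argument, then justifies the
substitution. Finally, $V$ is shown to be adapted by means of Yosida
approximations and a convergence theorem of Batty and Chill \cite{BC}. Pronk
and Veraar \cite[Proposition 2.4]{PV} later proved adaptedness of random
evolution families, for generators with norm measurable resolvents, by going
through the series that defines the family.

We prove the main theorem of that paper, \cite[Theorem 4.4]{BNVW}, in full; it
is Theorem \ref{thm:main} below. We keep the substitution and the use of
deterministic parabolic theory. The steps just listed are replaced by two
short arguments.

First, no vector-valued It\^o formula is needed. After Gaussian smoothing,
$G(a)$ is a power series in $a$ with bounded coefficients. Multiplying a
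process by a monomial in $W$ involves only the real-valued product rule, so
the substitution is justified term by term. The smoothing is Gelfand's
classical construction of entire vectors \cite{Gel}. The closest argument we
know is Krylov's proof of the It\^o--Wentzell formula for distributions
\cite{KryIW}, which treats translation groups by mollification, the scalar
formula and a stochastic Fubini theorem. Here the power series makes a Fubini
theorem unnecessary.

Second, we solve the deterministic problem in the Banach space $C(\K;E)$,
where $\K$ is a compact set of H\"older paths. The solution is then continuous
in the driving path by construction, and adaptedness follows. Absorbing a
parameter into the state space is a familiar device from ordinary
differential equations. Here it also gives Wong--Zakai convergence at no extra
cost.

Besides textbook facts we quote two results, both older than \cite{BNVW} and
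both used there. One is the description of the stochastic integral in UMD
spaces from \cite{NVW}, which gives \eqref{eq:SE} its meaning. The other is
the deterministic theorem of Acquistapace and Terreni \cite{Acq,AT}. No result
of \cite{BNVW} is used. Their It\^o formula is of independent interest, and we
bypass it rather than reprove it. Their applications to the Zakai equation
rest on checking the hypotheses of the theorem and are not repeated.

\section{An It\^o formula for commuting groups}\label{sec:ito}

Let $E$ be a real Banach space. Let $W=(W_1,\dots,W_N)$ be a standard Brownian
motion with respect to a filtration $(\F_t)_{t\in[0,T]}$ satisfying the usual
conditions. Measurability of $E$-valued maps always means strong
measurability, and properties of paths are meant almost surely. If progressive
processes converge for almost all $t$, almost surely, we take their limit to
be progressive by setting it equal to $0$ where it does not exist.

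Fix $r\in[0,T)$. Let $X$ be adapted and continuous on $[r,T]$, and let $f$ and
$g_1,\dots,g_N$ be progressive, with paths in $L^1(r,T;E)$ and $L^2(r,T;E)$
respectively. We write
\begin{equation}\label{eq:scalar}
dX\doteq f\,dt+\sum_n g_n\,dW_n
\end{equation}
if for each $x^*\in E^*$, almost surely for all $t\in[r,T]$,
\[
\lb X(t)-X(r),x^*\rb=\int_r^t\lb f,x^*\rb\,ds
+\sum_n\int_r^t\lb g_n,x^*\rb\,dW_n .
\]
This relation passes to limits in which, almost surely, $X$ converges
pointwise, $f$ converges in $L^1(r,T;E)$ and each $g_n$ converges in
$L^2(r,T;E)$. Indeed, the real stochastic integrals then converge in
probability \cite[Proposition 17.6]{Kal}. If all $g_n$ vanish,
\eqref{eq:scalar} says that $X=X(r)+\int_r^\cdot f\,ds$, since countably many
functionals separate the points of a separable subspace.

We recall \cite[Theorem 5.9]{NVW} in the form we need.

\begin{proposition}\label{prop:NVW}
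Let $E$ be a UMD space, let $g_1,\dots,g_N$ be as above, and put
$\Phi a=\sum_n a_ng_n$ for $a\in\R^N$. The following are equivalent:
\begin{enumerate}
\item $\Phi$ is stochastically integrable with respect to $W$ on $[r,T]$;
\item there is a continuous $E$-valued process $\zeta$ such that, for each
$x^*\in E^*$, almost surely
$\lb\zeta,x^*\rb=\sum_n\int_r^\cdot\lb g_n,x^*\rb\,dW_n$;
\item $\Phi$ is the kernel of a random variable with values in the space
$\gamma(L^2(r,T;\R^N),E)$ of $\gamma$-radonifying operators.
\end{enumerate}
In this case $\zeta=\int_r^\cdot\Phi\,dW$.
\end{proposition}

Condition (3) is inherited by each coordinate of $\Phi$, by restriction to a
subspace of $L^2(r,T;\R^N)$. So in a UMD space \eqref{eq:scalar} holds if and
only if each $g_n$ is stochastically integrable with respect to $W_n$ and
\begin{equation}\label{eq:vector}
X=X(r)+\int_r^\cdot f\,ds+\sum_n\int_r^\cdot g_n\,dW_n .
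\end{equation}
The UMD property will be used only through this equivalence.

Now let $B_1,\dots,B_N$ generate commuting $C_0$-groups $G_1,\dots,G_N$ on
$E$, and put $G(a)=\prod_nG_n(a_n)$. Then $G$ is a strongly continuous group
on $\R^N$ which commutes with each $B_n$, and $\|G(a)\|\le Me^{w|a|}$ for some
$M,w\ge0$.

Call an adapted continuous process $X$ \emph{admissible} on $[r,T]$ if, for
each $n$, its paths satisfy $X(t)\in\D(B_n^2)$ for almost all $t$ and
$B_n^2X\in L^1(r,T;E)$. In that case $G(\kappa W)X$ is admissible for every
$\kappa\in\R$. For $k=1,2$ the process
$B_n^kX=\lim_{j\to\infty}j^k(G_n(1/j)-I)^kX$ is progressive. Moreover $B_nX$
has paths in $L^2(r,T;E)$. To see this, take $\tau=(1+\|B_n^2x\|)^{-1/2}$ in
Taylor's formula
\[
\tau B_nx=G_n(\tau)x-x-\int_0^\tau(\tau-s)G_n(s)B_n^2x\,ds ,
\]
which gives $\|B_nx\|\le c\,(1+\|x\|)(1+\|B_n^2x\|)^{1/2}$.

\begin{theorem}\label{thm:ito}
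Let $\theta,\kappa\in\R$, and let $X$ be admissible with
$dX\doteq f\,dt+\theta\sum_nB_nX\,dW_n$. Then $Y=G(\kappa W)X$ satisfies
\begin{equation}\label{eq:ito}
dY\doteq\Big(G(\kappa W)f+(\kappa\theta+\tfrac12\kappa^2)\sum_nB_n^2Y\Big)dt
+(\theta+\kappa)\sum_nB_nY\,dW_n .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1} -- Put $g_n=\theta B_nX$. Let $F:\R^N\to\calL(E)$ be the sum of
a power series which converges absolutely everywhere in the operator norm. We
claim that, with $F$ and its derivatives evaluated at $W$,
\begin{equation}\label{eq:product}
d(FX)\doteq\Big(Ff+\sum_n\big(\partial_nF\,g_n
+\tfrac12\partial_n^2F\,X\big)\Big)dt
+\sum_n\big(Fg_n+\partial_nF\,X\big)\,dW_n .
\end{equation}
If $F(a)=p(a)S$ with $p$ a monomial and $S\in\calL(E)$, this is It\^o's
product rule for the real processes $p(W)$ and $\lb X,S^*x^*\rb$. By linearity
it holds for the partial sums of the series. These converge to $F$, together
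with their derivatives, uniformly on bounded sets. Since the paths of $W$ are
bounded, we may pass to the limit.

\emph{Step 2} -- Let $\varphi$ be the standard Gaussian density on $\R^N$, and
put
\[
S_jx=\int_{\R^N}\varphi(b)\,G(b/j)x\,db,\qquad j\ge1 .
\]
The $S_j$ are uniformly bounded and tend strongly to $I$. By a change of
variables,
\[
S_jG(a)x=e^{-j^2|a|^2/2}\int_{\R^N}e^{ja\cdot b}\varphi(b)\,G(b/j)x\,db .
\]
Expand both exponentials in powers of $a$. As $\|G(b/j)\|\le Me^{w|b|}$, the
resulting series converges absolutely in the operator norm for all $a$. Hence
Step 1 applies to $F(a)=S_jG(\kappa a)$. For $k=1,2$ and $x\in\D(B_n^k)$ we
have $\partial_n^kF(a)x=\kappa^kF(a)B_n^kx$. Thus \eqref{eq:product} is
\eqref{eq:ito} with $S_j$ applied to every term. Let $j\to\infty$ and use
dominated convergence.
\end{proof}

\section{The abstract stochastic equation}\label{sec:abstract}

Let $u_0:\Omega\to E$ be $\F_0$-measurable. The hypotheses on \eqref{eq:SE}
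are those of \cite{BNVW}.
\begin{enumerate}
\item[(H1)] Each $A(t)$ is closed and has dense domain.
\item[(H2)] $B_1,\dots,B_N$ are generators of commuting $C_0$-groups.
\item[(H3)] $\D(A(t))\subseteq\D(B_n^2)$ for all $t$ and $n$.
\end{enumerate}
Put $C(t)=A(t)-\frac12\sum_nB_n^2$, with domain $\D(A(t))$.
\begin{enumerate}
\item[(H4)] Some $\lambda_0\in\R$ lies in the resolvent sets of all $A(t)$ and
$C(t)$, and for each $n$ both $B_n^2R(\lambda_0,A(t))$ and
$B_n^2R(\lambda_0,C(t))$ depend strongly continuously on $t\in[0,T]$.
\end{enumerate}
If $u(t)\in\D(A(t))$, then
\begin{equation}\label{eq:transfer}
\begin{aligned}
B_n^2u(t)&=B_n^2R(\lambda_0,A(t))\big(\lambda_0u(t)-A(t)u(t)\big)\\
&=B_n^2R(\lambda_0,C(t))\big(\lambda_0u(t)-C(t)u(t)\big).
\end{aligned}
\end{equation}
Let $u\in C([0,T];E)$. By \eqref{eq:transfer} and (H4), if one of $Au$ and
$Cu$ is continuous, or in $L^p$, on some interval, then so are the other one
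and all $B_n^2u$.

An adapted continuous process $U$ \emph{solves \eqref{eq:SE} on $[r,T]$} if
its paths satisfy $U(t)\in\D(A(t))$ for almost all $t\in[r,T]$ and
$AU\in L^1(r,T;E)$, each $B_nU$ is stochastically integrable with respect to
$W_n$ on $[r,T]$, and almost surely
\[
U(t)=U(r)+\int_r^tA(s)U(s)\,ds+\sum_n\int_r^tB_nU(s)\,dW_n(s),
\qquad t\in[r,T].
\]
Let $U$ be adapted and continuous on $[0,T]$, with $U(0)=u_0$. It is a
\emph{strong solution on $(0,T]$} if it solves \eqref{eq:SE} on $[r,T]$ for
all $r\in(0,T)$, and a \emph{strong solution on $[0,T]$} if it does so for
$r=0$.

In the same way, a continuous function $v$ \emph{solves $v'=\A(t)v$ on
$[r,t]$} if $v(s)\in\D(\A(s))$ for almost all $s\in[r,t]$, $\A v$ is
integrable there, and $v=v(r)+\int_r^\cdot\A(s)v(s)\,ds$. For any family of
operators $\A(t)$ on $E$ and $a\in\R^N$ we write
\[
\A_a(t)=G(-a)\A(t)G(a),\qquad \D(\A_a(t))=G(-a)\D(\A(t)).
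\]

The next statement corresponds to \cite[Theorem 3.1]{BNVW}.

\begin{proposition}\label{prop:equiv}
Let $E$ be a UMD space and assume {\rm(H1)--(H4)}. Let $V$ be adapted and
continuous, put $U=G(W)V$, and let $r\in[0,T)$. Then $U$ solves \eqref{eq:SE}
on $[r,T]$ if and only if almost every path of $V$ solves
\begin{equation}\label{eq:random}
V'(t)=C_{W(t)}(t)V(t)
\end{equation}
on $[r,T]$.
\end{proposition}

\begin{proof}
We have $C(t)U(t)=G(W(t))C_{W(t)}(t)V(t)$. So under either assumption
\eqref{eq:transfer} shows that $U$ and $V$ are admissible. The drift in the
assumed equation may be taken progressive: its primitive is adapted, by that
equation, and the drift is almost everywhere the left derivative of its
primitive.

If $V$ solves \eqref{eq:random}, Theorem \ref{thm:ito} with $X=V$ and
$(\theta,\kappa)=(0,1)$ gives
\[
dU\doteq\Big(CU+\tfrac12\sum_nB_n^2U\Big)dt+\sum_nB_nU\,dW_n
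=AU\,dt+\sum_nB_nU\,dW_n .
\]
If $U$ solves \eqref{eq:SE}, the same theorem with $X=U$ and
$(\theta,\kappa)=(1,-1)$ gives
\[
dV\doteq G(-W)\Big(AU-\tfrac12\sum_nB_n^2U\Big)dt=G(-W)CG(W)V\,dt .
\]
The equivalence of \eqref{eq:scalar} and \eqref{eq:vector} finishes the proof.
\end{proof}

\section{The deterministic problem: all paths at once}\label{sec:det}

Let $(\A(t))_{t\in[0,T]}$ be closed operators on a Banach space $Z$, which is
complexified when resolvents are considered. Put
$\Sigma_\vartheta=\{\lambda\neq0:|\arg\lambda|<\vartheta\}$. The
Acquistapace--Terreni conditions are the following.
\begin{enumerate}
\item[(AT1)] For some $\vartheta\in(\frac\pi2,\pi)$ and $L\ge0$, all the
resolvent sets contain $\overline{\Sigma_\vartheta}$, and
$\|R(\lambda,\A(t))\|\le L(1+|\lambda|)^{-1}$ for
$\lambda\in\Sigma_\vartheta$ and $t\in[0,T]$.
\item[(AT2)] For some $L'\ge0$ and finitely many pairs
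$0\le\beta_i<\alpha_i\le2$,
\[
\big\|\A(t)R(\lambda,\A(t))\big[\A(t)^{-1}-\A(s)^{-1}\big]\big\|
\le L'\sum_i|t-s|^{\alpha_i}|\lambda|^{\beta_i-1}
\]
for $\lambda\in\Sigma_\vartheta$ and $s,t\in[0,T]$.
\end{enumerate}
We quote \cite[Theorem 2.3]{Acq}; see also \cite[Section 6]{AT}.

\begin{theorem}\label{thm:AT}
Let the $\A(t)$ be densely defined and satisfy {\rm(AT1)} and {\rm(AT2)}. Then
there are a constant $c$ and a strongly continuous family
$(P(t,s))_{0\le s\le t\le T}$ in $\calL(Z)$, with $P(s,s)=I$ and
$P(t,s)P(s,r)=P(t,r)$, such that for $s<T$ and $x\in Z$ the function
$v=P(\cdot,s)x$ has the following properties.
\begin{enumerate}
\item[(a)] $v\in C^1((s,T];Z)$, and for $t\in(s,T]$ we have
$v(t)\in\D(\A(t))$, $v'(t)=\A(t)v(t)$ and $\|v'(t)\|\le c(t-s)^{-1}\|x\|$.
\item[(b)] If $x\in\D(\A(s))$, then $v\in C^1([s,T];Z)$, $v'(s)=\A(s)x$, and
$\|v'(t)\|\le c\|\A(s)x\|$ for $t\in[s,T]$.
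\end{enumerate}
\end{theorem}

The paths that come from strong solutions are not known in advance to be
$C^1$, so we need uniqueness in a larger class.

\begin{lemma}\label{lem:unique}
In the setting of Theorem \ref{thm:AT}, let $t\in(0,T]$ and suppose that
$v\in C([0,t];Z)$ solves $v'=\A v$ on $[r,t]$ for every $r\in(0,t)$. Then
$v(t)=P(t,0)v(0)$.
\end{lemma}

\begin{proof}
The function $z(s)=P(t,s)v(s)$ is continuous on $[0,t]$. Let $0<s_0<s_1<t$.
For $s\in[s_0,s_1]$ and small $\eta>0$,
\[
\frac{z(s+\eta)-z(s)}{\eta}=P(t,s+\eta)
\Big(\frac{v(s+\eta)-v(s)}{\eta}-\frac{P(s+\eta,s)v(s)-v(s)}{\eta}\Big).
\]
As $\eta\downarrow0$, both quotients on the right tend to $\A v$ in
$L^1(s_0,s_1;Z)$. The first is an average of $\A v$; for the second use (b)
and dominated convergence. Since $P$ is uniformly bounded, integration over
$[s_0,s_1]$ gives $z(s_1)=z(s_0)$. By continuity $z(t)=z(0)$.
\end{proof}

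For invertible operators $\A(t)$ on $E$, and assuming (H2), the last
hypothesis is a commutator condition.
\begin{enumerate}
\item[(K)] There are operators $K_n(t)\in\calL(E)$, bounded uniformly in $t$,
such that for $x\in\D(B_n)$ the vector $B_n\A(t)^{-1}x$ is defined and lies in
$\D(\A(t))$, and
\[
\A(t)B_n\A(t)^{-1}x=B_nx+K_n(t)x .
\]
\end{enumerate}
We need only one consequence of it. The computation goes back to
\cite[Proposition 1]{DPIT}; compare \cite[Lemma 4.2]{BNVW}.

\begin{lemma}\label{lem:comm}
Assume {\rm(H2)} and {\rm(K)}. For $a,b$ in a bounded subset of $\R^N$ and
$t\in[0,T]$, the operator $\A_a(t)\A_b(t)^{-1}$ is everywhere defined and
\[
\|\A_a(t)\A_b(t)^{-1}-I\|\le c|a-b|,
\]
where $c$ does not depend on $a$, $b$ or $t$.
\end{lemma}

\begin{proof}
Fix $t$ and omit it from the notation. By the bounded perturbation theorem
\cite[Section III.1]{EN}, $B_n+K_n$ generates a group $\widetilde G_n$, and
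$\|\widetilde G_n(\rho)-G_n(\rho)\|\le c|\rho|$ for bounded $\rho$, uniformly
in $t$. For $x\in\D(B_n)$, condition (K) says that
$\tau\mapsto G_n(\rho-\tau)\A^{-1}\widetilde G_n(\tau)x$ has derivative zero.
By density, $G_n(\rho)\A^{-1}=\A^{-1}\widetilde G_n(\rho)$. Hence
\[
G(a)\A^{-1}=\A^{-1}\widetilde G(a),\qquad
\widetilde G(a):=\widetilde G_1(a_1)\cdots\widetilde G_N(a_N).
\]
Changing one factor at a time, we get $\|\widetilde G(a)-G(a)\|\le c|a|$ for
bounded $a$. Finally,
\[
\A_a\A_b^{-1}-I=G(-a)\big[\widetilde G(a-b)-G(a-b)\big]G(b).\qedhere
\]
\end{proof}

For $m\ge1$ let $\K_m$ be the set of paths $h:[0,T]\to\R^N$ with $h(0)=0$ and
$|h(t)-h(s)|\le m|t-s|^{1/3}$ for all $s,t$. It is compact in the uniform
norm, and almost every path of $W$ lies in some $\K_m$. Part (1) of the next
result is essentially \cite[Proposition 4.3]{BNVW}, with a shorter proof.

\begin{proposition}\label{prop:paths}
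Assume {\rm(H2)}. Let the operators $\A(t)$ on $E$ be densely defined and
satisfy {\rm(AT1)}, {\rm(AT2)} and {\rm(K)}. Fix $m\ge1$.
\begin{enumerate}
\item The family $(\A_{h(t)}(t))_{t\in[0,T]}$ satisfies {\rm(AT1)} and
{\rm(AT2)}, uniformly in $h\in\K_m$.
\item Let $P_h$ be its evolution family, and let $t\in[0,T]$. Then
$(h,x)\mapsto P_h(t,0)x$ is continuous on $\K_m\times E$, and it depends on
$h$ only through $h|_{[0,t]}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By similarity, the families $\A_a(\cdot)$ with $a$ fixed satisfy (AT1)
and (AT2), uniformly for $|a|\le mT^{1/3}$. This already gives (AT1). For
(AT2) put $a=h(t)$, $b=h(s)$ and $Q=\A_a(s)\A_b(s)^{-1}$. Then
\[
\A_a(t)^{-1}-\A_b(s)^{-1}
=\big[\A_a(t)^{-1}-\A_a(s)^{-1}\big]Q+\A_a(t)^{-1}(I-Q),
\]
and $\|I-Q\|\le c|t-s|^{1/3}$ by Lemma \ref{lem:comm}. Apply
$\A_a(t)R(\lambda,\A_a(t))$ to this identity. The first term is controlled by
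(AT2) for $\A_a(\cdot)$, and the second is at most
$c|t-s|^{1/3}|\lambda|^{-1}$ by (AT1). So (AT2) holds with the additional pair
$(\alpha,\beta)=(\frac13,0)$.

(2): On $Z=C(\K_m;E)$ define
\[
(\mathbf C(t)y)(h)=\A_{h(t)}(t)\,y(h),
\]
for all $y\in Z$ for which the right-hand side is defined and continuous in
$h$. The operators $G(-h(t))R(\lambda,\A(t))G(h(t))$ are strongly continuous
in $h$. Acting pointwise, they therefore map $Z$ into itself and form the
resolvent of $\mathbf C(t)$. By (1), the $\mathbf C(t)$ satisfy (AT1) and
(AT2). They are densely defined: as $\lambda\to+\infty$ we have
$\lambda R(\lambda,\A(t))\to I$ uniformly on the compact set
$\{G(h(t))y(h):h\in\K_m\}$, and so $\lambda R(\lambda,\mathbf C(t))y\to y$.

Let $\mathbf P$ be the evolution family on $Z$ given by Theorem \ref{thm:AT},
and regard $x\in E$ as a constant function. The value of $\mathbf P(t,0)x$ at
$h$ solves $v'=\A_{h(t)}(t)v$ for $t>0$, with $v(0)=x$. By Lemma
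\ref{lem:unique},
\begin{equation}\label{eq:lift}
P_h(t,0)x=(\mathbf P(t,0)x)(h),
\end{equation}
and the right-hand side is continuous in $(h,x)$. If two paths agree on
$[0,t]$, they give the same equation there, and Lemma \ref{lem:unique} shows
that the solutions agree at time $t$.
\end{proof}

We can now prove the theorem of Brze\'zniak, van Neerven, Veraar and Weis.

\begin{theorem}\label{thm:main}
Let $E$ be a UMD space and assume {\rm(H1)--(H4)}. Suppose that for some
$\mu\in\R$ the operators $C(t)-\mu$ satisfy {\rm(AT1)}, {\rm(AT2)} and
{\rm(K)}.
\begin{enumerate}
\item Equation \eqref{eq:SE} has exactly one strong solution $U$ on $(0,T]$,
and $AU\in C((0,T];E)$ almost surely.
\item If $\sigma\in(0,1)$ and $u_0\in(E,\D(A(0)))_{1-\sigma,\infty}$ almost
surely, then $U$ is the unique strong solution on $[0,T]$, and almost surely
$AU\in L^p(0,T;E)$ for all $1\le p<\sigma^{-1}$.
\item If $u_0\in\D(A(0))$ almost surely, then $U$ is the unique strong
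solution on $[0,T]$, and $AU\in C([0,T];E)$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:paths} to $\A(t)=C(t)-\mu$, and define, path by
path,
\[
V(t)=e^{\mu t}P_W(t,0)u_0,\qquad U=G(W)V .
\]

The process $V$ is adapted. Indeed, let $W^t=W(\cdot\wedge t)$. The events
$\{W^t\in\K_m\}$ belong to $\F_t$, and their union has probability one. On
each of them $V(t)=e^{\mu t}P_{W^t}(t,0)u_0$ is a continuous function of the
$\F_t$-measurable pair $(W^t,u_0)$.

(1): By Theorem \ref{thm:AT}(a), $V$ is continuous on $[0,T]$, is $C^1$ on
$(0,T]$, and satisfies \eqref{eq:random} there. By Proposition
\ref{prop:equiv}, $U$ is a strong solution on $(0,T]$. Since $CU=G(W)V'$ is
continuous on $(0,T]$, so is $AU$, by \eqref{eq:transfer}.

Let $\widetilde U$ be any strong solution on $(0,T]$. By Proposition
\ref{prop:equiv}, almost every path of $\widetilde V=G(-W)\widetilde U$ solves
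\eqref{eq:random} on $[1/j,T]$ for all large $j$. Lemma \ref{lem:unique},
applied to $e^{-\mu t}\widetilde V(t)$, gives $\widetilde V=V$. A strong
solution on $[0,T]$ is also one on $(0,T]$, so this proves uniqueness in all
three cases.

(2) and (3): Since $W(0)=0$, the operator at time $0$ is $C(0)-\mu$. Its
domain is $\D(A(0))$, and the two graph norms are equivalent by the closed
graph theorem. In case (3), Theorem \ref{thm:AT}(b) gives
$V\in C^1([0,T];E)$. In case (2), the estimates in (a) and (b) give, with
constants depending on the path,
\[
\|V'(t)\|\le c\inf_{u_0=x_0+x_1}\big(t^{-1}\|x_0\|+\|x_1\|_{\D(A(0))}\big)
\le c\,t^{-\sigma}\|u_0\|_{(E,\D(A(0)))_{1-\sigma,\infty}} .
\]
In both cases $V$ solves \eqref{eq:random} on $[0,T]$, so Proposition
\ref{prop:equiv} applies with $r=0$. The regularity of $V'$ passes to
$CU=G(W)V'$, and from there to $AU$ by \eqref{eq:transfer}.
\end{proof}

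\begin{remark}
The same proof works in every Banach space, provided that \eqref{eq:SE} is
read in the sense of \eqref{eq:scalar}. Proposition \ref{prop:NVW} is then not
needed.
\end{remark}

\section{Wong--Zakai approximations}

Convergence of Wong--Zakai approximations was proved for Hilbert spaces in
\cite{BCF} and outlined for the present setting in \cite[Section 6]{BNVW}. For
polygonal approximations it can be read off from \eqref{eq:lift}. Under the
hypotheses of Theorem \ref{thm:main}, put
\[
u_h(t)=e^{\mu t}G(h(t))P_h(t,0)u_0,
\]
so that $U=u_W$. If $h$ is piecewise linear, the chain rule shows that
$u_h'=C(t)u_h+\sum_nh_n'B_nu_h$ away from the nodes.

\begin{corollary}
Let $W^{(j)}$ be the polygonal interpolations of $W$ along partitions of
$[0,T]$ whose mesh tends to $0$. Almost surely, $u_{W^{(j)}}\to U$ in
$C([0,T];E)$, and $Au_{W^{(j)}}\to AU$ uniformly on compact subsets of
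$(0,T]$.
\end{corollary}

\begin{proof}
Fix a sample point with $W\in\K_m$. Then $W^{(j)}\to W$ in $\K_{3m}$. By
\eqref{eq:lift} and Theorem \ref{thm:AT}(a) in $C(\K_{3m};E)$, the function
$u_h(t)$ is jointly continuous on $[0,T]\times\K_{3m}$, and $C(t)u_h(t)$ is
jointly continuous on $(0,T]\times\K_{3m}$. By \eqref{eq:transfer} the latter
also holds for $A(t)u_h(t)$. Both assertions follow from uniform continuity on
compact sets.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acq} P. Acquistapace, \emph{Evolution operators and strong solutions
of abstract linear parabolic equations}, Differential Integral Equations
\textbf{1} (1988), 433--457.

\bibitem{ATito} P. Acquistapace and B. Terreni, \emph{An approach to Ito
linear equations in Hilbert spaces by approximation of white noise with
coloured noise}, Stochastic Anal. Appl. \textbf{2} (1984), 131--186.

\bibitem{AT} P. Acquistapace and B. Terreni, \emph{A unified approach to
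abstract linear nonautonomous parabolic equations}, Rend. Sem. Mat. Univ.
Padova \textbf{78} (1987), 47--107.

\bibitem{BC} C. J. K. Batty and R. Chill, \emph{Approximation and asymptotic
behaviour of evolution families}, Differential Integral Equations \textbf{15}
(2002), 477--512.

\bibitem{Brz} Z. Brze\'zniak, \emph{Stochastic partial differential equations
in M-type 2 Banach spaces}, Potential Anal. \textbf{4} (1995), 1--45.

\bibitem{BCF} Z. Brze\'zniak, M. Capi\'nski and F. Flandoli, \emph{A
convergence result for stochastic partial differential equations}, Stochastics
\textbf{24} (1988), 423--445.

\bibitem{BNVW} Z. Brze\'zniak, J. M. A. M. van Neerven, M. C. Veraar and
L. Weis, \emph{It\^o's formula in UMD Banach spaces and regularity of
solutions of the Zakai equation}, J. Differential Equations \textbf{245}
(2008), 30--58; arXiv:0804.0302.

\bibitem{DPIT} G. Da Prato, M. Iannelli and L. Tubaro, \emph{Some results on
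linear stochastic differential equations in Hilbert spaces by semi-groups
methods}, Stochastics \textbf{6} (1981/82), 105--116.

\bibitem{Doss} H. Doss, \emph{Liens entre \'equations diff\'erentielles
stochastiques et ordinaires}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13}
(1977), 99--125.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for
linear evolution equations}, Springer, New York, 2000.

\bibitem{Gel} I. M. Gelfand, \emph{On one-parametrical groups of operators in
a normed space}, Dokl. Akad. Nauk SSSR \textbf{25} (1939), 713--718.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of modern probability}, second
ed., Springer, New York, 2002.

\bibitem{Kry} N. V. Krylov, \emph{An analytic approach to SPDEs}, in:
Stochastic partial differential equations: six perspectives, Amer. Math. Soc.,
Providence, RI, 1999, 185--242.

\bibitem{KryIW} N. V. Krylov, \emph{On the It\^o--Wentzell formula for
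distribution-valued processes and related topics}, Probab. Theory Related
Fields \textbf{150} (2011), 295--319; arXiv:0904.2752.

\bibitem{NVW} J. M. A. M. van Neerven, M. C. Veraar and L. Weis,
\emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. \textbf{35}
(2007), 1438--1478.

\bibitem{PV} M. Pronk and M. C. Veraar, \emph{A new approach to stochastic
evolution equations with adapted drift}, J. Differential Equations
\textbf{256} (2014), 3634--3683; arXiv:1312.0889.

\bibitem{Sus} H. J. Sussmann, \emph{On the gap between deterministic and
stochastic ordinary differential equations}, Ann. Probab. \textbf{6} (1978),
19--41.

\end{thebibliography}

\end{document}
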